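# Resonant clusters of arbitrary size in a strongly disordered system of interacting two-level defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the resonant clusters of $n$ two-level systems (TLS) coupled by the $U_0/R^3$ interaction in a glass, for every fixed $n$. Resonance is defined through the exact eigenstates of the cluster, and the estimates are proved without assumptions on the order of the transition or on level statistics. The number of resonant $n$-clusters of size at most $R$ per thermal TLS is $(P_0U_0)^{n-1}x^{\lfloor n/2\rfloor-1}$, up to a power of $\ln x$, where $P_0$ is the TLS density of states and $x=TR^3/U_0$. For triples we find the exact order $(P_0U_0)^2\ln^3x$. This proves the conclusion of Burin and Polishchuk that triples are rare, and corrects their estimate by one logarithm. The count taken over all orders has a single threshold, at the interaction energy $(P_0U_0)^2T$. The main tool is a general bound on the probability that an eigenstate of $n$ spins in random fields leaves no spin frozen.

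---

The stability of Anderson localization against a long-range interaction is usually tested by counting resonances [1,2]. Two-level systems in glasses [3] are a natural setting for this test, because their $U_0/R^3$ interaction has a small dimensionless strength $\chi=P_0U_0\sim10^{-3}$. A typical TLS has no resonant partner. Burin, Kagan, Maksimov and Polishchuk argued that energy nevertheless delocalizes at a temperature $T>0$, because the rare resonant pairs interact strongly with each other at the energy scale $\chi^2T$ [4]. (We set $\hbar=k_B=1$.)

Bodea and Würger proposed a faster mechanism based on resonant triples [5]. Burin and Polishchuk disputed it [6]. They calculated the triple amplitude in second-order perturbation theory and estimated that the number of resonant triples is only the square of the number of resonant pairs. Larger clusters have since been treated by iterating the construction of pairs [7–9], or by perturbative estimates of selected many-spin processes [10]. These arguments are heuristic. They examine particular families of clusters, and they do not control the small denominators that arise when several resonances overlap. Rigorous multiscale estimates of resonances have been developed for short-range chains [11], but the long-range problem requires the optimal power of the couplings.

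Here we obtain this power for clusters of any size. Our proof uses iterated Schur complements, as in the work of Imbrie and Mavi [12]. It also uses a change of variables with an algebraic bound on the number of solutions, as in the work of Aizenman and Warzel [13]. The new step selects linearly independent denominators from the expansion without losing any power of the couplings.

The Hamiltonian of a cluster of $n$ TLS is

$$
-\sum_i\left(\Delta_iS_i^z+\Delta_{0i}S_i^x\right)-\sum_{i<j}\frac{u_{ij}U_0}{R_{ij}^3}S_i^zS_j^z . \tag{1}
$$

Write $\Delta=E\cos\phi$ and $\Delta_0=E\sin\phi$, with $0<\phi\le\pi/2$. The TLS are placed independently, with the standard density $P_0\,d\Delta\,d\Delta_0/\Delta_0=P_0\,dE\,d\phi/\sin\phi$. The $u_{ij}$ are independent and uniform on $[-1,1]$. The upper bounds below hold for any $|u_{ij}|\le1$ that do not depend on the energies.

As in Ref. [6], we count thermal TLS, $E_i\le T$, at distances $a_T\le R_{ij}\le R$, where $a_T=(U_0/T)^{1/3}$. We put

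$$
x=(R/a_T)^3,\qquad \Lambda=\ln x .
$$

When $R$ is the thermal phonon wavelength, $x$ is the parameter $T/\gamma_{ph}$ of Refs. [5,6].

Rotate each spin to the eigenbasis of its own TLS, and measure energies in units of $T$ and distances $r_{ij}$ in units of $a_T$. Up to a constant, Eq. (1) becomes

$$
H(h)=\sum_ih_i\hat n_i+V,\qquad V=-\sum_{i<j}g_{ij}A_iA_j,\qquad A_i=c_iZ_i+s_iX_i . \tag{2}
$$

Here $X_i$ and $Z_i=1-2\hat n_i$ are Pauli matrices, $h_i=E_i/T\in[0,1]$, $c_i=\cos\phi_i$ and $s_i=\sin\phi_i$. The couplings are $g_{ij}=u_{ij}J_{ij}/4$, with $J_{ij}=r_{ij}^{-3}\in[1/x,1]$.

Fix $0<\eta<1/2$. We call the cluster *resonant* if $H$ has an eigenvector that is entangled across every division of the cluster into two nonempty groups, in the sense that the largest eigenvalue of the reduced density matrix is at most $1-\eta$. For two interacting pairs, entanglement was used as the criterion in Ref. [8]. The definition includes the mixing of two configurations that differ in all spins, which is the process studied in Ref. [6]. It does not count two independent pairs as a quartet.

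Let $p$ be the measure of the set of $h\in[0,1]^n$ for which the cluster is resonant. Count each cluster once for each of its members, and divide their density by $P_0T$. Since $P_0Ta_T^3=\chi$, the mean number of resonant clusters per thermal TLS is

$$
W_n=\chi^{n-1}w_n(x),\qquad
w_n=\frac1{(n-1)!}\int d\mathbf r_2\cdots d\mathbf r_n\int\prod_{i=1}^n\frac{d\phi_i}{s_i}\,\langle p\rangle_u , \tag{3}
$$

where all $r_{ij}$ lie in $[1,x^{1/3}]$. Below, the symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on $n$ and $\eta$.

**Theorem 1.** *Let $n\ge2$ and $m=\lfloor n/2\rfloor$. For all sufficiently large $x$,*

$$
\chi^{n-1}x^{m-1}\lesssim W_n\lesssim\chi^{n-1}x^{m-1}\ln^{2n}x . \tag{4}
$$

*For pairs and triples,*

$$
W_2\asymp\chi\ln x,\qquad W_3\asymp\chi^2\ln^3x . \tag{5}
$$

The result for pairs is the familiar one: two TLS resonate with a probability of order $J_{12}$, and the integral of $r^{-3}$ gives a logarithm. The next theorem extends this probability estimate to any number of spins and any interaction.

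For a nonempty set $S$ of spins, let $v(S)$ be the largest modulus of a matrix element of $V$ between two configurations that differ exactly on $S$. Define

$$
\kappa_q=\max\left\{v(S_1)\cdots v(S_q):\ S_1\cup\dots\cup S_q=\{1,\dots,n\}\right\},
$$

where the sets may overlap or repeat. Let $\Phi_q(y)$ be the volume of $\{z\in[0,1]^q:z_1\cdots z_q\le y\}$. This function is nondecreasing and concave. For $0<y\le1$,

$$
\Phi_q(y)=y\sum_{j=0}^{q-1}\frac{\ln^j(1/y)}{j!}\le y\left(1+\ln\frac1y\right)^{q-1}.
$$

**Theorem 2.** *Let $V$ be any Hermitian operator on $n$ spins that is independent of $h$ and has $\|V\|\le n^2$. Consider the set of $h\in[0,1]^n$ for which $\sum_ih_i\hat n_i+V$ has a normalized eigenvector with $\eta\le\langle\hat n_i\rangle\le1-\eta$ for every $i$. Its measure is at most*

$$
C(n,\eta)\sum_{q=1}^n\Phi_q(\kappa_q). \tag{6}
$$

Thus, up to logarithms, the probability is bounded by the largest product of bare amplitudes that together flip every spin. No energy denominators appear.

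*Proof.* Fix $h$ in this set, with eigenvector $\psi$ and eigenvalue $\mathcal E$, and put $M=H(h)-\mathcal E$. We use a small number $\epsilon>0$, chosen in Steps 1 and 4 in terms of $n$ and $\eta$. Constants in $O(\epsilon)$ depend only on $n$.

*Step 1: elimination.* Take a nonempty set $I$ of spins, and call each configuration $\sigma\in\{0,1\}^I$ a *site*. The states of the spins outside $I$ form an internal space at each site, so $M$ is a block matrix.

We remove sites one at a time. At each stage let $\tilde M$ be the Schur complement of $M$ on the remaining sites. Let $d_\sigma$ be the smallest modulus of an eigenvalue of $\tilde M_{\sigma\sigma}$, and let $t_{\sigma\tau}=\|\tilde M_{\sigma\tau}\|=t_{\tau\sigma}$. While at least two sites remain, choose a site $\rho$ with the largest $d_\rho$. If

$$
t_{\rho\tau}<\epsilon d_\rho\quad\text{for all remaining }\tau\ne\rho, \tag{7}
$$

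then $d_\rho>0$, and we remove $\rho$ by the substitution

$$
\tilde M_{\sigma\tau}\to\tilde M_{\sigma\tau}-\tilde M_{\sigma\rho}\tilde M_{\rho\rho}^{-1}\tilde M_{\rho\tau}. \tag{8}
$$

If Eq. (7) fails, we stop.

Let $\mathcal X$ and $\mathcal Y$ denote the removed and the remaining sites. The block $M_{\mathcal{XX}}$ is invertible, because each block inverted in Eq. (8) is. The map $\Xi=1_{\mathcal Y}-M_{\mathcal{XX}}^{-1}M_{\mathcal{XY}}$, from the remaining subspace to the full space, satisfies

$$
(M\Xi)_{\mathcal X}=0,\qquad \tilde M=\Xi^\dagger M\Xi,\qquad \psi=\Xi\psi_{\mathcal Y}. \tag{9}
$$

It is a product of at most $2^n$ maps, one for each removal. By Eq. (7), each differs from the inclusion by $O(\epsilon)$. Hence $\Xi=1_{\mathcal Y}+O(\epsilon)$.

If only one site $\sigma$ were left, Eq. (9) would give $\langle\hat n_i\rangle=\sigma_i+O(\epsilon)$ for $i\in I$. For small $\epsilon$ this contradicts the hypothesis. The procedure therefore stops with two distinct remaining sites $\rho_0,\rho_1$ such that

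$$
t_{\rho_0\rho_1}\ge\epsilon d_{\rho_1},\qquad d_{\rho_1}\ge d_{\rho_0}. \tag{10}
$$

Write $D_\rho$ for the value of $d_\rho$ when $\rho$ is removed, or when the procedure stops. A removal changes each diagonal block by at most $\epsilon^2d_\rho$, so the largest $d_\sigma$ grows by at most a factor $1+\epsilon^2$. Consequently

$$
D_{\rho_0}\lesssim D_\rho\lesssim1\quad\text{for }\rho=\rho_1\text{ and for every removed }\rho. \tag{11}
$$

*Step 2: selection of independent denominators.* We claim that for every stage there are a number $q\ge1$, removed sites $\rho_2,\dots,\rho_q$, and $q$ pairs $(\sigma_j,\tau_j)$ of sites present at that stage, with the following properties.

(a) The vectors $\rho_j-\rho_0$ and the vectors $\sigma_j-\tau_j$, for $1\le j\le q$, form two bases of the same subspace $L\subset\mathbb R^I$. All $\sigma_j$ and $\tau_j$ lie in $\rho_0+L$.

(b) With the amplitudes $t$ of that stage, $\prod_{j=1}^qD_{\rho_j}\lesssim\prod_{j=1}^qt_{\sigma_j\tau_j}$.

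At the last stage this holds with $q=1$, by Eq. (10). Now go backward across the removal of a site $\rho$. If a prime denotes the amplitude after the removal, Eq. (8) gives

$$
t'_{\sigma\tau}\le2\max\left\{t_{\sigma\tau},\ \frac{t_{\sigma\rho}t_{\rho\tau}}{D_\rho}\right\}.
$$

Treat the current pairs $(\sigma,\tau)$ one at a time. If the first entry attains the maximum, keep the pair. Otherwise there are two cases.

If $\rho\notin\rho_0+L$, replace the pair by the two pairs $(\sigma,\rho)$ and $(\rho,\tau)$. Append $\rho$ to the list of the $\rho_j$, and enlarge $L$ by the vector $\rho-\rho_0$. Property (a) is preserved. The denominator $D_\rho$ becomes the new factor on the left side of (b).

If $\rho\in\rho_0+L$, then $\sigma-\rho$ and $\rho-\tau$ both belong to $L$, and their sum is $\sigma-\tau$. At least one of them can therefore replace $\sigma-\tau$ in the basis. Keep the corresponding pair. By Eq. (7), the amplitude of the other pair is less than $D_\rho$, so it cancels the denominator.

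Treating a pair costs a factor of at most 2 in (b). There are at most $n$ pairs and $2^n$ stages, which proves the claim.

Apply the claim to the initial stage. There $t_{\sigma_j\tau_j}$ is the norm of a block of $V$. It is at most $2^nv(S_j)$ for some set $S_j$ that contains the support of $\sigma_j-\tau_j$. Let $B\subset I$ be the union of these supports. Then $B$ is nonempty, all vectors of $L$ are supported in $B$, and

$$
\prod_{j=1}^qD_{\rho_j}\lesssim\prod_{j=1}^qv(S_j),\qquad B\subset S_1\cup\dots\cup S_q . \tag{12}
$$

*Step 3: dependence on the fields.* For $0\le j\le q$, let $\mu_j$ be an eigenvalue of modulus $D_{\rho_j}$ of the block $\tilde M_{\rho_j\rho_j}$, at the stage where $D_{\rho_j}$ was recorded.

Hold the discrete data fixed: the set $I$, the site, the removed set $\mathcal X$, and the positions of $\mathcal E$ and $\mu_j$ in their ordered spectra. Then $\mathcal E$ and $\mu_j$ are continuous semialgebraic functions of $h$, the latter on the open set where $M_{\mathcal{XX}}$ is invertible. Such functions are smooth outside a closed set of measure zero [14]. Only finitely many occur, so we may assume that all of them are smooth near our point $h$.

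Write $\partial_i=\partial/\partial h_i$. By Weyl's inequalities, the derivative of an ordered eigenvalue lies between the extreme eigenvalues of the derivative of the matrix. In particular, $0\le\partial_i\mathcal E\le1$. The range of $\partial_i\Xi$ lies in the removed subspace, so Eq. (9) gives

$$
\partial_i\tilde M=\Xi^\dagger(\hat n_i-\partial_i\mathcal E)\,\Xi .
$$

For $i\in I$, the diagonal block of this operator at $\rho_j$ is the scalar $(\rho_j)_i-\partial_i\mathcal E$, up to $O(\epsilon)$. For any $i$, its norm is at most 4. Using also Eq. (11), we find that the functions $f_j=\mu_j-\mu_0$, $1\le j\le q$, obey

$$
|f_j|\lesssim D_{\rho_j},\qquad |\partial_if_j|\le8,\qquad
\partial_if_j=(\rho_j-\rho_0)_i+O(\epsilon)\quad(i\in I). \tag{13}
$$

*Step 4: covering all spins.* Perform Steps 1–3 with $I_1=\{1,\dots,n\}$, obtaining a set $B_1$. Repeat them, for the same $M$ and $\psi$, with $I_2=I_1\setminus B_1$. Continue until the disjoint sets $B_k$ exhaust all spins.

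In round $k$ we have $q_k$ independent integer vectors $\rho_j-\rho_0$ supported in $B_k$. Choose $q_k$ coordinates in $B_k$ on which they have a nonzero minor. Collect the functions of all rounds into $f=(f_1,\dots,f_q)$, where now $q=\sum_kq_k\le n$.

Consider the Jacobian matrix of $f$ with respect to the chosen coordinates. By Eq. (13), its entries are bounded, and its diagonal blocks are nonsingular integer matrices up to $O(\epsilon)$. A coordinate chosen in a round later than $k$ lies in $I_k\setminus B_k$, so the functions of round $k$ have derivative $O(\epsilon)$ in that coordinate. The matrix is thus block triangular up to $O(\epsilon)$. For small $\epsilon$, Eqs. (11)–(13) give

$$
|\det\partial f|\ge\tfrac12,\qquad |f_j|\lesssim1,\qquad \prod_{j=1}^q|f_j|\lesssim\kappa_q . \tag{14}
$$

*Step 5: the volume.* The discrete data of all rounds take a number of values bounded in terms of $n$. Fix one value, and let $G\subset[0,1]^n$ be the set where $f$ is smooth and Eq. (14) holds. Map $h\in G$ to $f(h)$ together with the $n-q$ coordinates that were not chosen.

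This map has Jacobian at least $1/2$ in modulus, so every point of $G$ is isolated in its fiber. The fibers form a semialgebraic family, with the image point and the entries of $V$ as parameters. In such a family the number of connected components is bounded uniformly in the parameters [14]. Each image point therefore has a number of preimages in $G$ bounded in terms of $n$.

By Eq. (14) and the concavity of $\Phi_q$, the image has volume $\lesssim\Phi_q(\kappa_q)$. The area formula gives $|G|\lesssim\Phi_q(\kappa_q)$. Summation over the discrete data proves Eq. (6). ∎

We now derive the upper bounds of Theorem 1. In a resonant cluster every single spin is entangled with the rest, so $\eta\le\langle\hat n_i\rangle\le1-\eta$ and Theorem 2 applies. For the interaction in Eq. (2),

$$
v(\{i,j\})\le s_is_jJ_{ij},\qquad v(\{i\})\le n\,s_i\max_jJ_{ij},
$$

and $v(S)=0$ for larger sets. Hence $\kappa_q\lesssim s_1\cdots s_nK_q$. Here $K_q$ is the largest product of the $J_{ij}$ over a list of $q$ bonds that touches every spin, and $K_q=0$ if there is no such list.

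A nonzero $K_q$ is at least $x^{-n}$. The factors $s_i$ cancel the singular measure in Eq. (3), and all powers of $\ln s_i$ are integrable. Therefore

$$
\int\prod_i\frac{d\phi_i}{s_i}\,p\lesssim\sum_{q=1}^nK_q\Lambda^{q-1}. \tag{15}
$$

To integrate over positions, bound $K_q$ by the sum over all lists. The graph of a list has no isolated vertex, so it has $l\le m$ connected components. Keep a spanning forest, and bound the other factors $J_{ij}$ by 1. Each of the $n-l$ bonds of the forest contributes $\int d\mathbf r/r^3=4\pi\Lambda/3$. Each of the $l-1$ components that do not contain the first spin contributes a volume of at most $4\pi x/3$. The list thus contributes $\lesssim x^{l-1}\Lambda^{n-l+q-1}$, which proves the upper bound in Eq. (4).

For $n=2$ or $3$ the graph is connected, and $q$ is $n-1$ or $n$. A list with $q=n-1$ contributes $\lesssim\Lambda^{2n-3}$. For $q=n$, the product is bounded by a sum over spanning trees with one bond squared. For the triangle this follows from $2J_{12}J_{13}\le J_{12}^2+J_{13}^2$. Since $\int d\mathbf r/r^6$ converges, the contribution is again $\lesssim\Lambda^{2n-3}$. This gives both upper bounds in Eq. (5).

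Next we show that these bounds are attained. Suppose that all $J_{ij}$ lie in $[J,bJ]$, where $b=b(n)$ is fixed and $J$ is small. We claim that

$$
\int\prod_i\frac{d\phi_i}{s_i}\,\langle p\rangle_u\gtrsim J^{\lceil n/2\rceil}. \tag{16}
$$

Group the first $2m$ spins into pairs, and set

$$
h_{2k-1}=\omega_k,\qquad h_{2k}=\omega_k+J\delta_k,\qquad g_{ij}=J\gamma_{ij}.
$$

If $n$ is odd, also set $h_n=J\delta_0$. Then $H=H_0+JH_1$, with $H_0=\sum_k\omega_k(\hat n_{2k-1}+\hat n_{2k})$ and $H_1$ bounded. For $\omega_k$ near $3^{-k}$, the states with one excitation in each pair form an eigenspace of $H_0$ separated from the others by a fixed gap. In this space each pair is a pseudospin, with $\tau_k^z=Z_{2k-1}=-Z_{2k}$ and $\tau_k^x=X_{2k-1}X_{2k}$.

Consider the following reference point, where $\zeta>0$ is small. Take $\phi_i=\pi/4$ for $i\le2m$ and $\delta_k=0$ for $k\ge1$. Take $\gamma_{2k-1,2k}=\zeta$, take $\gamma_{2k-1,2k+1}=1/8$ whenever $2k+1\le n$, and let all other $\gamma_{ij}$ vanish. For odd $n$, take $\phi_n=\pi/2$ and $\delta_0=\zeta$, and define $\tau^z_{m+1}=X_n$ and $\tau^x_{m+1}=Z_n$. Up to a constant, the projection of $H_1$ on the eigenspace is

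$$
-\sum_k\beta_k\tau_k^z\tau_{k+1}^z-\frac\zeta2\sum_k\tau_k^x ,
$$

with fixed $\beta_k>0$.

By the Perron–Frobenius theorem, the ground state of this Ising chain is nondegenerate and even under the flip of all pseudospins. As $\zeta\to0$, it tends to the equal superposition of the two ferromagnetic states. These are product states of the original spins, and they are orthogonal on every spin. The limiting state therefore has Schmidt weights $1/2$ and $1/2$ across every division.

Fix $\zeta$ so small that all Schmidt weights of the ground state are strictly below $1-\eta$. This property and the nondegeneracy persist in a fixed neighborhood of the reference point. In that neighborhood, degenerate perturbation theory gives an eigenvector of $H$ within $O(J)$ of the ground state. The cluster is therefore resonant for small $J$. The densities of the $\gamma_{ij}$ are at least $2/b$ on $[-1/4,1/4]$, and the change of variables from $(\omega,\delta)$ to $h$ has Jacobian $J^{\lceil n/2\rceil}$. This proves Eq. (16).

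Now take $J=1/x$. For a suitable $b$, the positions with all $J_{ij}\in[J,bJ]$ have volume $\gtrsim x^{n-1}$. Hence $w_n\gtrsim x^{n-1-\lceil n/2\rceil}=x^{m-1}$, which completes Eq. (4). For $n=2$, summing Eq. (16) over disjoint shells gives $w_2\gtrsim\Lambda$.

It remains to prove the lower bound for triples. It comes from triples in which one TLS has a small energy. Take

$$
r_{12}^3\in[x^{1/4},x^{1/2}],\qquad r_{13}^3\in[x^{3/4},x/8],
$$

and write $J=J_{12}$ and $J'=J_{13}$. For large $x$, $J_{23}\asymp J'\ll J$. Restrict the other parameters to $\phi_i\in[\pi/6,\pi/3]$, $u_{12},u_{13}\ge1/2$ and $u_{23}\le0$. For a large constant $Q$, let

$$
h_2\in[\tfrac13,\tfrac12],\qquad h_3=\nu\in[QJ,1/Q],\qquad h_1=h_2+\nu+y,\qquad |y|\le\nu/10 .
$$

The unperturbed levels $|100\rangle$ and $|011\rangle$ differ by $y$. The levels $|010\rangle$ and $|101\rangle$ lie at a distance of order $\nu$ from them, and the other four at a distance of order 1. Since $\|V\|=O(\nu/Q)$, exactly two eigenvalues $\mathcal E_-\le\mathcal E_+$ lie within $\nu/5$ of $h_2+\nu$. They are at least $\nu/2$ away from the rest of the spectrum. Their eigenvectors are within $O(1/Q)$ of the plane spanned by $|100\rangle$ and $|011\rangle$.

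Let $F(\mathcal E)$ be the $2\times2$ Schur complement of $H-\mathcal E$ on this plane, for $|\mathcal E-h_2-\nu|\le\nu/5$. Expand its off-diagonal element in powers of $V$. The first-order term vanishes, and every other term must flip the third spin and so contains a factor $O(J')$. We obtain

$$
F_{12}=g_{12}s_1s_2s_3\,(g_{13}c_1-g_{23}c_2)\left[\frac1{\mathcal E-h_2}+\frac1{h_1+\nu-\mathcal E}\right]+O(JJ')+O\!\left(\frac{J^2J'}{\nu^2}\right). \tag{17}
$$

The leading term is the small-$\nu$ form of the amplitude found in Ref. [6]. Both denominators are positive and of order $\nu$, and both errors are $O(JJ'/Q\nu)$. For large $Q$, therefore, $|F_{12}|\gtrsim JJ'/\nu$.

Since $dF/d\mathcal E=-\Xi^\dagger\Xi$, with $\Xi$ defined as in Step 1, the two eigenvalues of $F$ decrease with slopes between $-2$ and $-1$. The lower one vanishes at $\mathcal E_-$ and the upper one at $\mathcal E_+$. Their difference is at least $2|F_{12}|$. It follows that

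$$
\mathcal E_+-\mathcal E_-\ge|F_{12}(\mathcal E_-)|\gtrsim JJ'/\nu .
$$

In the eigenstate $\mathcal E_-$ this gap gives $|\partial_y\langle\hat n_1\rangle|\lesssim\nu/(JJ')$. As $y$ goes from $-\nu/10$ to $\nu/10$, the value of $\langle\hat n_1\rangle$ passes from $1-O(1/Q)$ to $O(1/Q)$. It must therefore stay within $(1/2-\eta)/2$ of $1/2$ on a set of $y$ of length $\gtrsim JJ'/\nu$. On this set the eigenvector is close to a superposition of $|100\rangle$ and $|011\rangle$ with both weights above $\eta$. The triple is then resonant, provided $Q$ is large enough in terms of $\eta$. Thus

$$
p\gtrsim JJ'\int_{QJ}^{1/Q}\frac{d\nu}\nu\gtrsim JJ'\Lambda . \tag{18}
$$

The two position integrals give two more factors of $\Lambda$, so $w_3\gtrsim\Lambda^3$. This completes the proof of Theorem 1. ∎

The estimate $W_3\approx W_2^2$ of Ref. [6] misses the energy integral in Eq. (18). The qualitative conclusion of that work stands, and now holds beyond perturbation theory. The number of resonant triples contains no power of $x$, in contrast with Ref. [5]. The first power of $x$ appears for quartets.

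Equation (4) also locates the threshold of the resonance count at all orders. Put $x=\chi^{-\gamma}$ with $\gamma>0$, and let $\chi\to0$. Then

$$
W_{2m}=\chi^{\,1+(2-\gamma)(m-1)+o(1)},\qquad
W_{2m+1}=\chi^{\,2+(2-\gamma)(m-1)+o(1)} . \tag{19}
$$

For $\gamma<2$, every $W_n$ tends to zero, and each added pair lowers the count by a power of $\chi$. For $\gamma>2$, $W_n$ diverges for all sufficiently large $n$. The boundary $\gamma=2$ corresponds to $U_0/R^3=\chi^2T$, the scale deduced in Ref. [4] from interacting pairs alone. No cluster of fixed size, whatever its geometry or its mechanism of resonance, shifts this exponent.

Theorem 2 and Eq. (16) do not depend on the form of the interaction law. For a $1/R^a$ interaction in $d$ dimensions, they show that the number of resonant $n$-clusters with all mutual distances of order $R$ scales as $R^{\,d(n-1)-a\lceil n/2\rceil}$, up to logarithms. This exponent is positive for some $n$ exactly when $a<2d$, which is Burin's criterion [7]. For $a>d$ we have not established the corresponding statement for clusters that contain widely different distances. The restriction does not affect Theorem 1, where all geometries are included.

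Thus the count of resonant clusters of interacting TLS in a glass is determined at every order, up to logarithms, and for pairs and triples up to constants. As in Refs. [5,6], each cluster is treated in isolation. Our constants depend on $n$, so the results do not by themselves establish delocalization or a relaxation rate in the infinite system.

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990).

[3] P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).

[4] A. L. Burin, Yu. Kagan, L. A. Maksimov, and I. Ya. Polishchuk, Phys. Rev. Lett. **80**, 2945 (1998); A. L. Burin and I. Ya. Polishchuk, arXiv:cond-mat/0407377.

[5] D. Bodea and A. Würger, Phys. Rev. Lett. **97**, 165505 (2006).

[6] A. L. Burin and I. Ya. Polishchuk, arXiv:0707.2596; arXiv:0709.3324.

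[7] A. L. Burin, arXiv:cond-mat/0611387.

[8] N. Y. Yao, C. R. Laumann, S. Gopalakrishnan, M. Knap, M. Müller, E. A. Demler, and M. D. Lukin, Phys. Rev. Lett. **113**, 243002 (2014), and its Supplemental Material.

[9] D. B. Gutman, I. V. Protopopov, A. L. Burin, I. V. Gornyi, R. A. Santos, and A. D. Mirlin, Phys. Rev. B **93**, 245427 (2016).

[10] A. O. Maksymov and A. L. Burin, arXiv:1905.02286.

[11] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

[12] J. Z. Imbrie and R. Mavi, arXiv:1506.06692.

[13] M. Aizenman and S. Warzel, arXiv:0804.4231.

[14] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, Berlin, 1998), Chaps. 2 and 9.
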